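\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}

\title[Prolongations and analytic continuation]{The compatibility problem for prolongations of non-cyclic vectors of the backward shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  A non-cyclic vector of the backward shift on a weighted Hardy space has meromorphic
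  prolongations to the exterior of the unit disc. We answer a question of Ross and Shapiro
  by showing that a prolongation can disagree with an analytic continuation.
  We also determine exactly the log-concave weights for which this happens.
\end{abstract}

\maketitle

\section{Introduction}

The theorem of Douglas, Shapiro and Shields \cite{DSS70} describes the non-cyclic vectors of the backward shift
\[
  Bf = \frac{f - f(0)}{z}
\]
on the Hardy space $H^2$ of the unit disc $\bD$. They are the functions with a pseudocontinuation of bounded type to the exterior of $\bD$. By the Lusin--Privalov uniqueness theorem, a pseudocontinuation agrees with every analytic continuation across an arc of the unit circle $\bT$. This is what makes the description usable. It shows, for instance, that a function with an isolated branch point on $\bT$ is cyclic.

Non-cyclic vectors in the Bergman space again have pseudocontinuations; see the work of Richter and Sundberg \cite{RSu94} and of Aleman, Richter and Ross \cite{ARR98}. In the Dirichlet space this is no longer so \cite{ARR98}. However, in any reasonable space, a functional that annihilates the orbit of $f$ still produces a meromorphic function on the exterior disc, called a prolongation of $f$. Ross and Shapiro \cite{RS02,RS03} studied this construction as a form of generalized analytic continuation, and raised the question of whether it is always compatible with ordinary analytic continuation. They obtained a positive answer under additional hypotheses, which cover the classical spaces. More generally, for non-quasianalytic weights one can localize on the circle, as in Domar's theory of analytic transforms \cite{Domar75}, and we claim no novelty in that range. For the operator theory of quasianalytic weights, see Esterle and Volberg \cite{EV02}. To our knowledge, the general compatibility question has remained open.

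In this note we show that the answer is negative, even for weighted Hardy spaces with a log-concave weight. Within this class we find a necessary and sufficient condition for compatibility. It measures the corners of the weight rather than its growth.

We first fix terminology. A \emph{weight} is a sequence $\omega = (\omega_n)_{n \ge 0}$ of positive numbers with $\omega_0 = 1$ and $\omega_{n+1}/\omega_n \to 1$. Throughout, we write $w_n = \log \omega_n$, and we call $\omega$ \emph{log-concave} or \emph{log-convex} if $(w_n)$ is concave or convex. The weighted Hardy space $\cH_\omega$ consists of the holomorphic functions $f = \sum \widehat f(n) z^n$ on $\bD$ with
\[
  \|f\|^2 = \sum_{n=0}^\infty |\widehat f(n)|^2 \omega_n^2 < \infty .
\]
The polynomials are dense in $\cH_\omega$. Both $B$ and the operator $M_z$ of multiplication by $z$ are bounded, with spectral radius one. In particular, $f/(z - \lambda) \in \cH_\omega$ if $f \in \cH_\omega$ and $|\lambda| > 1$.

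A function $f \in \cH_\omega$ is \emph{non-cyclic} if there is a non-zero bounded linear functional $L$ on $\cH_\omega$ with $L(B^j f) = 0$ for all $j \ge 0$. The corresponding \emph{prolongation} of $f$ is the meromorphic function
\[
  f_L(\lambda) = L\Big( \frac{f}{z - \lambda} \Big) \Big/ L\Big( \frac{1}{z - \lambda} \Big) \qquad (|\lambda| > 1).
\]
Expanding in geometric series and using $L(f) = 0$, we see that $f_L = h/g$, where
\begin{equation}
  \label{eqn:gh}
  g(\lambda) = \sum_{m=0}^\infty L(z^m) \lambda^{-m}
  \quad \text{and} \quad
  h(\lambda) = \sum_{m=1}^\infty L(z^m f) \lambda^{-m}.
\end{equation}

We say that $f$ is \emph{regular} at $\zeta \in \bT$ if it extends holomorphically to $\bD \cup U$ for some open disc $U$ centred at $\zeta$. The extension is again denoted by $f$, and we put
\[
  Q_\lambda f = \frac{f - f(\lambda)}{z - \lambda} \qquad (\lambda \in \bD \cup U).
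\]
Prolongations in $\cH_\omega$ are \emph{compatible with analytic continuation} if $f_L = f$ on $U \setminus \ol{\bD}$ for all such $f$, $L$ and $U$. Finally, $\zeta$ is an \emph{isolated winding point} of $f$ if, for a small disc $U$ centred at $\zeta$, the function $f$ continues analytically along every path in $U \setminus \{\zeta\}$ starting in $\bD$, and the continuation is not single-valued.

Our main result is the following. Its proof, and those of the other results stated here, can be found in Section \ref{sec:proofs}.

\begin{thm}
  \label{thm:main}
  Let $\omega$ be a log-concave weight and let
  \[
    \sigma_n = \sum_{j=1}^n \frac{1}{j^2} \log \frac{\omega_n^2}{\omega_{n-j}\, \omega_{n+j}} \qquad (n \ge 1).
  \]
  The following are equivalent:
  \begin{enumerate}[label=\normalfont{(\roman*)}]
    \item $\lim_{n \to \infty} \sigma_n = 0$.
    \item Prolongations in $\cH_\omega$ are compatible with analytic continuation.
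    \item Every $f \in \cH_\omega$ with an isolated winding point on $\bT$ is cyclic for $B$.
    \item If $f \in \cH_\omega$ is regular at $\zeta \in \bT$, then $Q_\zeta f \in \cH_\omega$.
  \end{enumerate}
\end{thm}

Weights that violate (i) are easy to write down.

\begin{exa}
  \label{exa:corners}
  Let $c > 0$, let $N_0 = 0$ and let $N_k = 2^{2^k}$ for $k \ge 1$. Define a log-concave weight by
  \[
    w_{n+1} - w_n = \frac{c}{\log N_k} \qquad (N_{k-1} \le n < N_k).
  \]
  If $N = N_k$ with $k \ge 1$, then the slopes of $w$ are at least $c/\log N$ to the left of $N$, and at most $c/(2 \log N)$ to the right of $N$. Hence
  \[
    \sigma_N \ge \frac{c}{2 \log N} \sum_{j=1}^N \frac{1}{j} \ge \frac{c}{2}.
  \]
  Thus prolongations in $\cH_\omega$ are not compatible with analytic continuation.
\end{exa}

When (i) fails, it turns out that no singularity at a boundary point can force cyclicity.

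\begin{thm}
  \label{thm:failure}
  Let $\omega$ be a log-concave weight with $\limsup_n \sigma_n > 0$. Then there is an open disc $U$ centred at $1$ with the following property. For every $f_0 \in \cH_\omega$ and $\eps > 0$, there exist a non-cyclic $f \in \cH_\omega$ and a prolongation $f_L$ such that
  \begin{enumerate}[label=\normalfont{(\alph*)}]
    \item $\|f - f_0\| < \eps$,
    \item $f - f_0$ extends holomorphically to $\bD \cup U$, and $|f - f_0| < \eps$ on $U$, and
    \item $|f_L(\lambda)| < \eps$ for $|\lambda| \ge 1 + \eps$.
  \end{enumerate}
\end{thm}

\begin{rem}
  Prolongation is an instance of continuation by formal multiplication of series, as considered in \cite{RS02}. Indeed, if the Taylor series of $f$ is multiplied formally by the series $g$ in \eqref{eqn:gh}, then every coefficient of the product is an absolutely convergent sum, and the product is the series $h$. Theorem \ref{thm:failure} with $f_0 = 1$ therefore shows that this method of continuation is not compatible with analytic continuation either.
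\end{rem}

Our argument in the positive direction does not depend on concavity, and it also gives the next result.

\begin{thm}
  \label{thm:positive}
  Let $\omega$ be a weight. Suppose that $\omega$ is log-convex, or that
  \[
    \frac{\omega_{n+1}}{\omega_n} = 1 + o\Big( \frac{1}{\log n} \Big).
  \]
  Then prolongations in $\cH_\omega$ are compatible with analytic continuation.
\end{thm}

By Example \ref{exa:corners}, the little $o$ cannot be replaced by a big $O$, however small the implied constant. In Section \ref{sec:further}, we compare condition (i) with growth conditions and discuss general weights, for which we do not have a characterization.

\section{Proofs and auxiliary results}
\label{sec:proofs}

\subsection{Preliminary lemmas}

Let $S_n f$ denote the Taylor polynomial of $f$ of degree $n$. For $\lambda \neq 0$, we have
\begin{equation}
  \label{eqn:coefficients}
  \widehat{Q_\lambda f}(n) = \lambda^{-n-1} \big( f(\lambda) - S_n f(\lambda) \big).
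\end{equation}
Thus condition (iv) of Theorem \ref{thm:main} is a weighted form of the Fatou--Riesz theorem on the convergence of power series at regular points. Our first lemma truncates $f$ without destroying its regularity. It is a version of a classical overconvergence argument. For both topics, see \cite[Chapter 11]{Remmert98}.

\begin{lem}
  \label{lem:truncation}
  Let $f$ be holomorphic on $\bD$ and regular at $1$, and let
  \[
    p_n = 2^{-n} \sum_{k=0}^n \binom{n}{k} S_{n+k} f .
  \]
  There exist an open disc $V$ centred at $1$ and constants $C > 0$ and $0 < q < 1$ such that $|f - p_n| \le C q^n$ on $V$ for all $n$.
\end{lem}

\begin{proof}
  Let $W$ be a small open disc centred at $1$ such that $f$ is holomorphic near $\ol{W}$. For $r \le 1$ close to $1$, let $\Gamma_r$ be the boundary of $r \bD \cup W$. If $r < 1$ and $z \in W$, then Cauchy's formula for the Taylor remainders gives
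  \[
    f(z) - p_n(z) = \frac{1}{2 \pi i} \int_{\Gamma_r} \frac{z}{\xi} \Big( \frac{z (z + \xi)}{2 \xi^2} \Big)^n \frac{f(\xi)}{\xi - z} \, d\xi .
  \]
  On $\Gamma_1$ we have $|\xi| \ge 1$ and $\xi \neq 1$, so $|1 + \xi| < 2 |\xi|^2$. By compactness, there are $r < 1$, $q < 1$ and a disc $V$ centred at $1$ with $\ol{V} \subset W$ such that $|z(z+\xi)| \le 2 q |\xi|^2$ for $z \in V$ and $\xi \in \Gamma_r$. The estimate follows.
\end{proof}

Note that $p_n$ has degree at most $2n$, that $|\widehat{p_n}(m)| \le |\widehat f(m)|$ for all $m$, and that $S_n p_n = S_n f$.

For a quasianalytic weight, no single cutoff function has small enough Fourier coefficients. We will therefore use a different cutoff for each Taylor coefficient. A \emph{profile of length $n$} is a convex function $\rho: [0,n] \to [0,\infty)$ that vanishes at $0$ and is affine between consecutive integers. Its \emph{size} is
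\[
  [\rho] = \max \Big\{ \frac{\rho(n)}{n}, \ \sum_{j=1}^n \frac{\rho(j)}{j^2} \Big\}.
\]
A profile is non-decreasing and satisfies $\rho(t) \le [\rho]\, t$. The following lemma uses the standard construction of cutoff functions by repeated convolution, see \cite[Section 1.3]{Hormander90}.

\begin{lem}
  \label{lem:cutoff}
  Let $0 < \delta < 1/2$ and let $\rho$ be a profile of length $n$ with $[\rho] \le \delta/(6e)$. There is a smooth $2\pi$-periodic function $\chi$, equal to $1$ on $[-2\delta, 2\delta]$ and to $0$ on $[-\pi,\pi] \setminus [-5\delta,5\delta]$, with the following property.

  Let $\psi$ be $\chi$ or $1 - \chi$. Let $F$ be $2\pi$-periodic, holomorphic and bounded by $1$ on the complex $\delta$-neighbourhood of the support of $\psi$. Then the Fourier coefficients of $G = \psi F$ satisfy
  \[
    |\widehat G(j)| \le \frac{C_\delta}{1 + j^2} \, e^{-\rho(|j|)} \qquad (|j| \le n),
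  \]
  where $C_\delta$ depends only on $\delta$.
\end{lem}

\begin{proof}
  Let $M = \lfloor 2 \rho(n) \rfloor$. For $1 \le m \le M$, let $t_m$ be the point with $2 \rho(t_m) = m$. Then $m / t_m \le 2 [\rho]$, and in particular $t_m > 1$. Since $\lfloor 2 \rho(t) \rfloor$ counts the indices $m$ with $t_m \le t$, we have
  \[
    \sum_{m=1}^M \frac{1}{t_m} = \frac{M}{n} + \int_1^n \frac{\lfloor 2 \rho(t) \rfloor}{t^2} \, dt
    \le 2 [\rho] + \sum_{j=2}^n \frac{2 \rho(j)}{j(j-1)} \le 6 [\rho] \le \frac{\delta}{e}.
  \]
  Fix a smooth function $\chi_0: \bR \to [0,1]$, depending only on $\delta$, that equals $1$ on $[-3\delta,3\delta]$ and vanishes outside $[-4\delta,4\delta]$. Let $u_m$ be the uniform probability density on $[-e/t_m, e/t_m]$, and let $\chi$ be the periodic extension of $\chi_0 * u_1 * \cdots * u_M$ from $[-\pi,\pi]$. By the last estimate, $\chi$ equals $1$ and $0$ where required.

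  The derivative of $u_m$ is a measure of total variation $t_m/e$. Hence
  \[
    |\psi^{(k)}| \le T_k, \quad \text{where } T_k = \prod_{m=1}^k \frac{t_m}{e} \qquad (0 \le k \le M).
  \]
  Cauchy's estimates give $|F^{(l)}| \le l!\, \delta^{-l}$ on the support of $\psi$. Since $e m/(\delta t_m) \le 1/3$, Leibniz's rule yields
  \[
    |G^{(k)}| \le \sum_{l=0}^k \frac{k!}{(k-l)!} \, \delta^{-l} \, T_{k-l}
    = T_k \sum_{l=0}^k \prod_{m=k-l+1}^k \frac{e m}{\delta t_m} \le 2 T_k .
  \]
  Given $0 < |j| \le n$, take $k = \lfloor 2 \rho(|j|) \rfloor$. Then $t_m \le |j|$ for $m \le k$, so
  \[
    |\widehat G(j)| \le 2 T_k |j|^{-k} \le 2 e^{-k} \le 2 e \cdot e^{-2 \rho(|j|)} .
  \]
  The final bound also holds for $j = 0$. On the other hand, the derivatives of $G$ of order at most four are bounded in terms of $\delta$ alone, as we see by letting the derivatives fall on $\chi_0$. Thus $|\widehat G(j)| \le C'_\delta (1 + j^2)^{-2}$. Taking the geometric mean of the two estimates finishes the proof.
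\end{proof}

\subsection{Division at regular points}

The next proposition contains all of our positive results.

\begin{prop}
  \label{prop:division}
  Let $\omega$ be a weight. Suppose that there are real numbers $s_n \to 0$ and profiles $\rho_n$ of length $n$ with $[\rho_n] \to 0$ such that
  \begin{equation}
    \label{eqn:tangent}
    w_n + j s_n - w_{n+j} \le \rho_n(|j|) \qquad (|j| \le n).
  \end{equation}
  \begin{enumerate}[label=\normalfont{(\alph*)}]
    \item If $f \in \cH_\omega$ is regular at $\zeta \in \bT$, then $Q_\lambda f$ belongs to $\cH_\omega$, with bounded norm, for $\lambda$ in a neighbourhood of $\zeta$.
    \item Prolongations in $\cH_\omega$ are compatible with analytic continuation.
  \end{enumerate}
\end{prop}

\begin{proof}
  (a) After a rotation, we may assume that $\zeta = 1$. Let $p_n$, $V$ and $q$ be as in Lemma \ref{lem:truncation}. Choose $0 < \delta < 1/2$ so small that $q e^\delta < 1$ and that $\{e^\tau : |\tau| \le 7 \delta\}$ lies in a closed disc $V' \subset V$. The functions $p_n$ and $p_n'$ are uniformly bounded on $V'$. Let $\lambda = e^\mu$ with $|\mu| \le \delta/4$. Below, $C$ denotes constants that are independent of $n$ and $\lambda$.

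  Let $n$ be so large that $|s_n| \le \delta/4$ and $[\rho_n] \le \delta/(6e)$, and let $\chi$ be the function that Lemma \ref{lem:cutoff} associates with $\rho_n$. Define
  \[
    F_1(\theta) = (Q_\lambda p_n)(e^{s_n + i \theta})
    \quad \text{and} \quad
    F_2(\theta) = \frac{1}{e^{s_n + i \theta} - \lambda}.
  \]
  On the $\delta$-neighbourhood of the support of $\chi$, we have $e^{s_n + i\theta} \in V'$, so $|F_1| \le C$ there. On the $\delta$-neighbourhood of the support of $1 - \chi$, the number $s_n + i \theta - \mu$ has bounded real part and distance at least $3\delta/4$ from $2 \pi i \bZ$, so $|F_2| \le C$ there. Thus Lemma \ref{lem:cutoff} applies to constant multiples of $G_1 = \chi F_1$ and $G_2 = (1 - \chi) F_2$.

  For real $\theta$, we have
  \[
    F_1(\theta) = G_1(\theta) + G_2(\theta) \big( p_n(e^{s_n + i \theta}) - p_n(\lambda) \big).
  \]
  Comparing $n$-th Fourier coefficients and dividing by $e^{n s_n}$, we obtain
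  \[
    \widehat{Q_\lambda p_n}(n) = e^{-n s_n} \big( \widehat{G_1}(n) - p_n(\lambda) \widehat{G_2}(n) \big)
    + \sum_{j=-n}^n e^{j s_n} \, \widehat{G_2}(-j) \, \widehat{p_n}(n+j).
  \]
  By \eqref{eqn:tangent}, we have $\omega_n e^{j s_n} \le e^{\rho_n(|j|)} \omega_{n+j}$. For $j = -n$, this reads $\omega_n e^{-n s_n} \le e^{\rho_n(n)}$. Therefore
  \[
    \omega_n \big| \widehat{Q_\lambda p_n}(n) \big| \le \frac{C}{n^2} + C \sum_{j=-n}^n \frac{\omega_{n+j} |\widehat f(n+j)|}{1 + j^2}.
  \]
  Since $S_n p_n = S_n f$, Equation \eqref{eqn:coefficients} and Lemma \ref{lem:truncation} show that the $n$-th coefficients of $Q_\lambda f$ and $Q_\lambda p_n$ differ by at most $C (q e^\delta)^n$. As $w_n = o(n)$, we conclude that
  \begin{equation}
    \label{eqn:pointwise}
    \omega_n \big| \widehat{Q_\lambda f}(n) \big| \le \frac{C}{n^2} + C \sum_{j=-n}^n \frac{\omega_{n+j} |\widehat f(n+j)|}{1 + j^2}
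  \end{equation}
  for all large $n$. The right-hand side is square summable by Young's inequality. The finitely many remaining coefficients are bounded in $\lambda$ by \eqref{eqn:coefficients}.

  (b) Suppose that $f$ is regular at $\zeta$ and that $L \neq 0$ annihilates $B^j f$ for all $j \ge 0$. By (a) and the Cauchy--Schwarz inequality, the series
  \[
    L(Q_\lambda f) = \sum_{n=0}^\infty L(z^n) \, \widehat{Q_\lambda f}(n)
  \]
  converges uniformly on a disc centred at $\zeta$. Its sum is therefore holomorphic there. For $|\lambda| < 1$, we have $Q_\lambda f = \sum_{j \ge 0} \lambda^j B^{j+1} f$, so the sum vanishes identically. For $\lambda$ near $\zeta$ with $|\lambda| > 1$, this says that
  \[
    L\Big( \frac{f}{z - \lambda} \Big) = f(\lambda) \, L\Big( \frac{1}{z - \lambda} \Big).
  \]
  The identity theorem gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
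  If $\omega$ is log-convex, then \eqref{eqn:tangent} holds with $s_n = w_{n+1} - w_n$ and $\rho_n = 0$. In the second case, take $s_n = 0$ and $\rho_n(t) = \eps_n t$, where
  \[
    \eps_n = \max_{0 < |j| \le n} \frac{|w_{n+j} - w_n|}{|j|}.
  \]
  Considering $j \ge -n/2$ and $j < -n/2$ separately, we find that
  \[
    \eps_n \le \sup_{m \ge n/2} |w_{m+1} - w_m| + \frac{2}{n} \sum_{m < n} |w_{m+1} - w_m| = o\Big( \frac{1}{\log n} \Big).
  \]
  Hence $[\rho_n] \le \eps_n (1 + \log n) \to 0$. In both cases, Proposition \ref{prop:division} applies.
\end{proof}

\subsection{Approximation of monomials}

For the remainder of this section, $\omega$ is log-concave. The slopes $s_n = w_{n+1} - w_n$ decrease to zero, so $\omega$ is non-decreasing. For $j \ge -n$, let
\[
  d_n(j) = w_n + j s_n - w_{n+j}.
\]
This function is non-negative and convex, and it vanishes at $j = 0$. It follows that
\begin{equation}
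  \label{eqn:profile}
  \rho_n(j) = d_n(j) + d_n(-j) = 2 w_n - w_{n+j} - w_{n-j} \qquad (0 \le j \le n)
\end{equation}
defines a profile of length $n$ that satisfies \eqref{eqn:tangent}. Moreover,
\begin{equation}
  \label{eqn:profile_facts}
  \sigma_n = \sum_{j=1}^n \frac{\rho_n(j)}{j^2}, \qquad \rho_n(n) \le w_n = o(n), \qquad \lim_{n \to \infty} \rho_n(j) = 0 \ \text{ for each } j.
\end{equation}

The following lemma is the source of all the counterexamples. The first step of its proof is a finite version of the classical uniqueness arguments based on the logarithmic integral, for which we refer to \cite{Koosis88}.

\begin{lem}
  \label{lem:monomials}
  Suppose that $\limsup_n \sigma_n > 0$. Then there exist an open disc $U$ centred at $1$, an infinite set $\cN$ of positive integers and polynomials $R_N$ for $N \in \cN$ such that, as $N \to \infty$ in $\cN$,
  \[
    \frac{\|R_N - z^N\|}{\omega_N} \to 0 \quad \text{and} \quad \sup_U |R_N| \to 0.
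  \]
\end{lem}

\begin{proof}
  Choose $\sigma > 0$ such that $\cN = \{N : \sigma_N \ge \sigma\}$ is infinite. All limits below are taken along $\cN$. Fix $0 < \ell \le 1/4$ with $4 \pi \ell < \sigma$, and let $I = \{e^{i\theta} : |\theta| \le \ell\}$. Define $D_N(j) = d_N(j)$ for $|j| \le N$, and $D_N(\pm j) = d_N(\pm N)$ for $j > N$. Then $0 \le D_N \le \rho_N(N)$, and $D_N(\pm j)$ is non-decreasing in $j \ge 0$. The formula
  \[
    \|\varphi\|_N^2 = \sum_{j \in \bZ} |\widehat \varphi(j)|^2 e^{-2 D_N(j)}
  \]
  defines an equivalent norm on $L^2(\bT)$.

  \emph{Step 1: There are $\varphi_N \in L^2(\bT)$ that vanish on $I$ and satisfy $\|\varphi_N - 1\|_N \to 0$.}
  By the Hahn--Banach theorem, the distance in question is $|\widehat{\psi_N}(0)|$ for some $\psi_N \in L^2(\bT)$ that vanishes outside $I$ and satisfies
  \[
    \sum_{j \in \bZ} |\widehat{\psi_N}(j)|^2 e^{2 D_N(j)} \le 1 .
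  \]
  Consider the entire functions
  \[
    \Psi_N(x) = \frac{1}{2\pi} \int_{-\ell}^{\ell} \psi_N(e^{i\theta}) e^{-i x \theta} \, d\theta .
  \]
  They satisfy $|\Psi_N(x)| \le e^{\ell |\operatorname{Im} x|}$ on $\bC$, and $|\Psi_N(j)| \le e^{-D_N(j)}$ on $\bZ$. We have to show that $\Psi_N(0) \to 0$.

  We first pass from the integers to the real line. Let $j \ge 0$ be an integer and let $0 \le u \le 1$. Since $|e^{-i\theta} - 1| \le 1/4$ for $|\theta| \le \ell$, the binomial series gives
  \[
    \Psi_N(j + u) = \sum_{k=0}^\infty \binom{u}{k} (\Delta^k \Psi_N)(j),
  \]
  where $\Delta$ is the forward difference operator. Here $|\binom{u}{k}| \le 1$. The integral formula bounds $|(\Delta^k \Psi_N)(j)|$ by $4^{-k}$, and the estimate on $\bZ$ bounds it by $2^k e^{-D_N(j)}$. It is therefore at most $2^{-k/2} e^{-D_N(j)/2}$. The same reasoning applies on the negative axis, and we obtain
  \[
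    |\Psi_N(\pm(j + u))| \le 4 e^{-D_N(\pm j)/2}.
  \]
  The function $e^{i \ell x} \Psi_N(x)$ is bounded in the upper half-plane, so the logarithm of its modulus is dominated by the Poisson integral of its boundary values. For $y > 0$, this yields
  \[
    \log |\Psi_N(i y)| \le \ell y + \log 4 - \frac{y}{2 \pi} \sum_{j=1}^N \frac{\rho_N(j)}{(j+1)^2 + y^2}.
  \]
  Fix $y$. By \eqref{eqn:profile_facts}, any fixed number of initial terms contributes $o(1)$ to $\sigma_N$. Since $j^2/((j+1)^2 + y^2) \to 1$ as $j \to \infty$, the lower limit of the last sum is at least $\sigma$.

  The functions $\Psi_N$ form a normal family. By what we have shown, every limit function $\Psi$ satisfies
  \[
    |\Psi(x)| \le e^{\ell |\operatorname{Im} x|} \quad \text{and} \quad |\Psi(i y)| \le 4 e^{-\gamma y} \quad (y > 0),
  \]
  where $\gamma = \sigma/(2\pi) - \ell > \ell$. The function $e^{-i \gamma x} \Psi(x)$ is of exponential type, and it is bounded on the real axis and on the positive imaginary axis. By the Phragm\'en--Lindel\"of principle for quadrants, it is bounded in the upper half-plane. In the lower half-plane, its modulus is at most $e^{-(\gamma - \ell) |\operatorname{Im} x|}$. Liouville's theorem shows that $\Psi = 0$. Hence $\Psi_N(0) \to 0$.

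  \emph{Step 2: Construction of $R_N$.}
  Let $\pi_N(j) = \binom{2N}{N+j} / \binom{2N}{N}$ and define
  \[
    R_N(z) = \sum_{j=-N}^N \pi_N(j) \, \widehat{\varphi_N}(j) \, e^{-j s_N} z^{N+j}.
  \]
  We have $0 \le \pi_N(j) \le \pi_N(0) = 1$ and $e^{-j s_N} \omega_{N+j} = e^{-d_N(j)} \omega_N$. Consequently,
  \[
    \|R_N - z^N\| \le \omega_N \|\varphi_N - 1\|_N = o(\omega_N).
  \]
  On the other hand, if $m$ denotes normalized Lebesgue measure on $\bT$, then
  \[
    R_N(z) = e^{N s_N} \binom{2N}{N}^{-1} \int_{\bT \setminus I} \varphi_N(\zeta) \, \zeta^N \big( 1 + e^{-s_N} z \ol{\zeta} \big)^{2N} \, dm(\zeta).
  \]
  For $\zeta \in \bT \setminus I$, we have $|1 + \ol{\zeta}| \le 2 \cos(\ell/2)$. Thus there are $q < 1$ and a disc $U$ centred at $1$ such that $|1 + e^{-s_N} z \ol{\zeta}| \le 2 q$ for all such $\zeta$, all $z \in U$ and all large $N$. Moreover, $\binom{2N}{N} \ge 4^N/(2N+1)$, and by \eqref{eqn:profile_facts},
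  \[
    \|\varphi_N\|_{L^2} \le e^{\rho_N(N)} \|\varphi_N\|_N \le e^{o(N)}.
  \]
  Hence $\sup_U |R_N| \le e^{o(N)} q^{2N} \to 0$.
\end{proof}

\subsection{Incompatible prolongations}

We now solve the equations $L(B^j f) = 0$ by successive corrections of both $f$ and $L$, in the manner of Scott Brown's technique \cite{Brown78}. Lemma \ref{lem:monomials} makes the corrections of $f$ negligible on $U$.

\begin{proof}[Proof of Theorem \ref{thm:failure}]
  Let $U$, $\cN$ and $R_N$ be as in Lemma \ref{lem:monomials}. Observe that $\omega_n \to \infty$. Otherwise, the numbers $\rho_n(j)$ would be uniformly bounded, and $\sigma_n \to 0$ would follow from \eqref{eqn:profile_facts} by dominated convergence. Let $\|\cdot\|_2$ denote the norm of $H^2$. Since $\omega$ is non-decreasing, every $F \in \cH_\omega$ satisfies
  \begin{equation}
    \label{eqn:tail}
    \omega_N^2 \|B^N F\|_2^2 \le \sum_{n \ge N} |\widehat F(n)|^2 \omega_n^2 \le \|F\|^2 \qquad (N \ge 0).
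  \end{equation}

  We will construct functions $f_k \in \cH_\omega$ and functionals $L_k$, each of which is a finite linear combination of Taylor coefficients. Let $g_k$ and $h_k$ be the series \eqref{eqn:gh} formed with $f_k$ and $L_k$, and let
  \[
    E_k = \sum_{j=0}^\infty L_k(B^j f_k) z^j = \sum_n L_k(z^n) B^n f_k \in H^2 .
  \]
  We start with the given function $f_0$ and with $L_0(F) = \eta F(0)$, where $\eta > 0$ satisfies $\eta \|f_0\|_2 < \eps/4$. Then $g_0 = \eta$, $h_0 = 0$ and $E_0 = \eta f_0$. For all $k \ge 0$, we will arrange that
  \begin{enumerate}[label=(\arabic*)]
    \item $\|E_k\|_2 < \eps \, 4^{-k-1}$,
    \item $f_{k+1} - f_k$ is a polynomial whose norm in $\cH_\omega$ and whose supremum on $U$ are less than $\eps \, 2^{-k-2}$,
    \item $\|L_{k+1} - L_k\| = 2^{-k}$ and $L_{k+1}(1) = \eta$, and
    \item $|g_{k+1} - g_k| \le \eta \, 2^{-k-2}$ and $|h_{k+1} - h_k| \le \eps \eta \, 2^{-k-3}$ on $\{|\lambda| \ge 1 + \eps\}$.
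  \end{enumerate}

  Suppose that $f_k$ and $L_k$ have been found and that (1) holds. Choose a polynomial $P$ with
  \[
    \|P\|_2 < \eps \, 4^{-k-1} \quad \text{and} \quad \|E_k + P\|_2 < \eps \, 4^{-k-2}.
  \]
  For $N \in \cN$, define
  \[
    u_N = 2^k \omega_N^{-1} P R_N \quad \text{and} \quad \Lambda_N(F) = 2^{-k} \omega_N \widehat F(N).
  \]
  We claim that $f_{k+1} = f_k + u_N$ and $L_{k+1} = L_k + \Lambda_N$ have the required properties if $N$ is large enough. Property (3) is clear. Since multiplication by $P$ is bounded on $\cH_\omega$, we may write
  \begin{equation}
    \label{eqn:correction}
    P R_N = z^N P + v_N, \quad \text{where } \|v_N\| = o(\omega_N).
  \end{equation}
  As $\omega_{N+j}/\omega_N \to 1$ for each $j$, it follows that $\|u_N\| \to 2^k \|P\|_2 < \eps \, 2^{-k-2}$. Also $u_N \to 0$ uniformly on $U$. This gives (2). Because $\omega_N \to \infty$, Equation \eqref{eqn:correction} also shows that $\|u_N\|_2 \to 0$.

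  Next, we have
  \[
    E_{k+1} = E_k + P + B^N v_N + 2^{-k} \omega_N B^N f_k + \sum_n L_k(z^n) B^n u_N .
  \]
  The third and the fourth term tend to zero in $H^2$ by \eqref{eqn:tail}. The last term tends to zero because the sum is finite and $\|u_N\|_2 \to 0$. Thus (1) holds for $k+1$ when $N$ is large.

  Finally, $g_{k+1} - g_k = 2^{-k} \omega_N \lambda^{-N}$ tends to zero uniformly for $|\lambda| \ge 1 + \eps$. For $m \ge 1$, the coefficient of $\lambda^{-m}$ in $h_{k+1} - h_k$ is
  \[
    \Lambda_N(z^m f_k) + L_k(z^m u_N) + \Lambda_N(z^m u_N).
  \]
  It is bounded by $C \|M_z^m\|$, with $C$ independent of $m$ and $N$. For fixed $m$, each of the three terms tends to zero as $N \to \infty$. For the first, this holds because $z^m f_k \in \cH_\omega$, and for the second because $\|u_N\|_2 \to 0$. The third equals $\widehat{v_N}(N-m)$, since $z^{m+N} P$ has no term of degree $N$, and it tends to zero by \eqref{eqn:correction}. As $M_z$ has spectral radius one, dominated convergence shows that $h_{k+1} - h_k \to 0$ uniformly for $|\lambda| \ge 1 + \eps$. This gives (4) and proves the claim.

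  By (2) and (3), the limits $f = \lim f_k$ and $L = \lim L_k$ exist in norm, $L \neq 0$, and assertions (a) and (b) hold. By (1), we have $L(B^j f) = \lim_k \widehat{E_k}(j) = 0$ for all $j \ge 0$. By (4), the functions in \eqref{eqn:gh} satisfy $|g| \ge \eta/2$ and $|h| \le \eps \eta/4$ for $|\lambda| \ge 1 + \eps$. Since $f_L = h/g$, this proves (c).
\end{proof}

\subsection{The characterization}

It remains to assemble the pieces.

\begin{proof}[Proof of Theorem \ref{thm:main}]
  (i) $\Rightarrow$ (ii), (iv). By \eqref{eqn:profile_facts}, the profiles \eqref{eqn:profile} satisfy $[\rho_n] \to 0$, so Proposition \ref{prop:division} applies.

  (ii) $\Rightarrow$ (iii). Suppose that $f$ is non-cyclic and has an isolated winding point $\zeta$. Let $U$ be a small disc centred at $\zeta$ as in the definition. Continuing $f$ across the two arcs that form $(U \cap \bT) \setminus \{\zeta\}$, we obtain two holomorphic functions on the simply connected domain $U \setminus \ol{\bD}$. By (ii), both agree with a fixed prolongation $f_L$. Thus the continuation of $f$ around $\zeta$ is single-valued, which is a contradiction.

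  (iii) $\Rightarrow$ (i). We first exhibit a function $f_0 \in \cH_\omega$ with an isolated winding point at $1$. The norm of $1/(1 + t - z)$ is a finite decreasing function of $t > 0$. Every locally bounded function on $[1,\infty)$ is dominated by an entire function with non-negative Taylor coefficients. Hence there is such an entire function $A$ with
  \[
    e^{A(1/t)} \ge \Big\| \frac{1}{1 + t - z} \Big\| \qquad (0 < t \le 1).
  \]
  Let $\nu(t) = e^{-A(1/t)}$, which is holomorphic and zero-free on $\bC \setminus \{0\}$, and let
  \[
    f_0(z) = \int_0^1 \frac{\nu(t)}{1 + t - z} \, dt .
  \]
  The integral converges in $\cH_\omega$ and defines a holomorphic function on $\bC \setminus [1,2]$. Deforming the path of integration, we see that $f_0$ continues across $(1,2)$ from either side, and that each crossing adds $\pm 2 \pi i \, \nu(z-1)$. So $1$ is an isolated winding point of $f_0$.

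  If (i) fails, then Theorem \ref{thm:failure} provides a non-cyclic $f$ such that $f - f_0$ is regular at $1$. This function has an isolated winding point at $1$, so (iii) fails.

  (iv) $\Rightarrow$ (i). Suppose that (iv) holds and (i) fails, and let $U$, $\cN$ and $R_N$ be as in Lemma \ref{lem:monomials}. The functions in $\cH_\omega$ that have a bounded holomorphic extension to $U$ form a Banach space under the norm $\|f\| + \sup_U |f|$. By (iv), \eqref{eqn:coefficients} and the closed graph theorem, $Q_1$ is bounded from this space into $\cH_\omega$. Hence $\|Q_1 R_N\| \le C \omega_N$ for $N \in \cN$.

  Let $x_N(j) = \widehat{Q_1 R_N}(N + j)$. Since $\omega_{N+j}/\omega_N \to 1$ for each $j \in \bZ$, a subsequence of $(x_N)$ converges pointwise on $\bZ$, and its limit $x$ belongs to $\ell^2(\bZ)$ by Fatou's lemma. The identity $(z - 1) Q_1 R_N = R_N - R_N(1)$ gives
  \[
    x(j-1) - x(j) = \lim_{N} \widehat{R_N}(N + j) =
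    \begin{cases}
      1 & \text{if } j = 0, \\
      0 & \text{if } j \neq 0.
    \end{cases}
  \]
  No square summable sequence has this property.
\end{proof}

\section{Discussion of growth and of general weights}
\label{sec:further}

\subsection{Growth conditions}

Let $\omega$ be log-concave. By convexity and \eqref{eqn:profile_facts}, we have $\rho_n(j) \le j w_n/n$, and hence
\[
  \sigma_n \le (1 + \log n) \, \frac{w_n}{n}.
\]
Thus compatibility holds whenever $w_n = o(n / \log n)$. This includes every log-concave weight with $\sum w_n/n^2 < \infty$, as well as some quasianalytic ones. The weight in Example \ref{exa:corners} has $w_n$ comparable to $n/\log n$, so this growth condition cannot be relaxed. Fast growth alone, however, does not cause incompatibility.

\begin{exa}
  Let $\omega$ be log-concave with $2 w_n - w_{n+1} - w_{n-1} = o(1/n)$. Then $\rho_n(j) \le j^2 \, o(1/n)$ uniformly for $j \le n/2$, and $\rho_n(j) \le w_n$ for $n/2 < j \le n$. It follows that $\sigma_n \to 0$. For instance, if $n_0$ is large, then prolongations are compatible with analytic continuation for
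  \[
    \omega_n = \exp \Big( \frac{n}{\log \log (n + n_0)} \Big).
  \]
  The corresponding space is contained in the space of Example \ref{exa:corners}.
\end{exa}

We also note that for every log-concave weight, the reproducing kernel of $\cH_\omega$ has log-convex coefficients $\omega_n^{-2}$. By Kaluza's lemma, it is a complete Nevanlinna--Pick kernel; see \cite[Chapter 7]{AM02}. This strong structural property therefore does not imply compatibility.

\subsection{Other weights and exponents}

The estimate \eqref{eqn:pointwise} holds coefficient by coefficient. Consequently, Proposition \ref{prop:division} and Theorem \ref{thm:positive} remain valid, with the same proofs, for the spaces defined by $\sum |\widehat f(n)|^p \omega_n^p < \infty$ with $1 \le p < \infty$.

The numbers $\sigma_n$ make sense for an arbitrary weight, but condition (i) of Theorem \ref{thm:main} is then no longer necessary. Indeed, if $\omega$ is the reciprocal of the weight in Example \ref{exa:corners}, then $\liminf_n \sigma_n < 0$, and yet compatibility holds by Theorem \ref{thm:positive}. This suggests a one-sided condition.

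\begin{quest}
  Let $\omega$ be a weight. Are prolongations in $\cH_\omega$ compatible with analytic continuation if and only if there is a weight $\omega'$, with $\omega'_n/\omega_n$ bounded above and below, whose associated sums satisfy $\limsup_n \sigma'_n \le 0$?
\end{quest}

Our proofs use concavity or convexity to make the deviation of $w$ from its tangent lines monotone, and we do not know the answer in general.

\begin{thebibliography}{99}

\bibitem{AM02}
J.~Agler and J.~E. McCarthy, \emph{Pick interpolation and Hilbert function spaces}, Graduate Studies in Mathematics, vol.~44, American Mathematical Society, Providence, RI, 2002.

\bibitem{ARR98}
A.~Aleman, S.~Richter, and W.~T. Ross, \emph{Pseudocontinuations and the backward shift}, Indiana Univ. Math. J. \textbf{47} (1998), 223--276.

\bibitem{Brown78}
S.~W. Brown, \emph{Some invariant subspaces for subnormal operators}, Integral Equations Operator Theory \textbf{1} (1978), 310--333.

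\bibitem{Domar75}
Y.~Domar, \emph{On the analytic transform of bounded linear functionals on certain Banach algebras}, Studia Math. \textbf{53} (1975), 203--224.

\bibitem{DSS70}
R.~G. Douglas, H.~S. Shapiro, and A.~L. Shields, \emph{Cyclic vectors and invariant subspaces for the backward shift operator}, Ann. Inst. Fourier (Grenoble) \textbf{20} (1970), 37--76.

\bibitem{EV02}
J.~Esterle and A.~Volberg, \emph{Asymptotically holomorphic functions and translation invariant subspaces of weighted Hilbert spaces of sequences}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{35} (2002), 185--230.

\bibitem{Hormander90}
L.~H\"ormander, \emph{The analysis of linear partial differential operators I}, second ed., Springer, Berlin, 1990.

\bibitem{Koosis88}
P.~Koosis, \emph{The logarithmic integral I}, Cambridge University Press, Cambridge, 1988.

\bibitem{Remmert98}
R.~Remmert, \emph{Classical topics in complex function theory}, Graduate Texts in Mathematics, vol.~172, Springer, New York, 1998.

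\bibitem{RSu94}
S.~Richter and C.~Sundberg, \emph{Invariant subspaces of the Dirichlet shift and pseudocontinuations}, Trans. Amer. Math. Soc. \textbf{341} (1994), 863--879.

\bibitem{RS02}
W.~T. Ross and H.~S. Shapiro, \emph{Generalized analytic continuation}, University Lecture Series, vol.~25, American Mathematical Society, Providence, RI, 2002.

\bibitem{RS03}
W.~T. Ross and H.~S. Shapiro, \emph{Prolongations and cyclic vectors}, Comput. Methods Funct. Theory \textbf{3} (2003), 453--483.

\end{thebibliography}

\end{document}
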